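# Short proofs of the Downarowicz–Kasjan theorems, and the exact entropy of the Möbius–Toeplitz sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz and Kasjan proved that Möbius disjointness lifts to isomorphic extensions, and that a Toeplitz sequence built to correlate with the Möbius function has positive entropy. We prove the first theorem in one paragraph, with no approximation argument and under weaker hypotheses. We prove the second, with the same entropy bound, by one pigeonhole step and one union bound. A separate argument determines the entropy exactly.

## 1. Known results and what is new

Throughout, $\mathbb N=\{1,2,\dots\}$, intervals are intervals of integers, $q$ denotes a prime, and $\mu$ is the Möbius function. We write $d$ and $\bar d$ for density and upper density. Numbering in [DK] refers to the arXiv version.

The paper [DK] has two principal theorems: its headline lifting theorem, and an entropy theorem that has its longest proof. We prove both at full strength.

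### The lifting theorem

A *system* $(X,T)$ is a continuous self-map of a compact metric space. It is *Möbius disjoint* if
$$\frac1N\sum_{n\le N}\mu(n)f(T^nx)\longrightarrow0\qquad\text{for all }f\in C(X),\ x\in X.$$
Sarnak [S] conjectured this for all systems of entropy zero.

**Theorem 1.** *Let $\phi:(X,T)\to(Y,T')$ be a topological factor map. Suppose that $\phi:(X,\nu)\to(Y,\phi_*\nu)$ is a measure-theoretic isomorphism for every invariant probability measure $\nu$ on $X$. If $Y$ is Möbius disjoint, so is $X$.*

For strictly ergodic systems this is [DK, Theorem 4.1], credited there to Downarowicz and Lemańczyk; see also [AKL] and [V]. Downarowicz and Glasner [DG] identified the minimal isomorphic extensions of rotations with the minimal mean equicontinuous systems. Huang, Wang and Zhang [HWZ] later proved Möbius disjointness for all uniquely ergodic models of rotations, using the much deeper estimates of Matomäki, Radziwiłł and Tao.

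The simplest earlier proof I know is the one in [DK]. It transports a function through the measurable inverse of $\phi$, approximates the result by a continuous function, and bounds the error using the genericity of every point. Section 2 works on the dual side, where none of these steps is needed, and neither is minimality or unique ergodicity. The original proof is already short and limits of empirical measures are a standard tool, so the gain here is modest.

### The entropy theorem

A *scale* is a sequence of integers $2\le p_1<p_2<\cdots$ with $p_k\mid p_{k+1}$. Thus $p_k$ has at least $k$ prime factors, counted with multiplicity. Put
$$\rho=\sum_k\frac1{p_k},\qquad \beta=\frac6{\pi^2}-\rho .$$

For $p_1\ge3$, the *Möbius–Toeplitz sequence* of the scale is built as follows. At step $k$, let $a_k\in\mathbb N$ be the first unfilled position, and write $\mu(a_k)$ at $a_k,\ a_k+p_k,\ a_k+2p_k,\dots$. The numbers $a_k$ are called *initials*. This is the form given in [DK, Example 6.3] of a construction of El Abdalaoui, Kasjan and Lemańczyk [AKL]. The sequence correlates with $\mu$ when $\rho<3/\pi^2$.

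For a finite-valued sequence $x$, let $W_x(n)$ be the number of its words of length $n$. The topological entropy of its orbit closure is $h(x)=\lim_n n^{-1}\log W_x(n)$. For the Möbius–Toeplitz sequence, [DK, Section 8] proves $h(x)\ge\beta\log2$. Lower bounds for related Toeplitz constructions appear in [AKLR, Section 7]. I know of no better bound or simpler proof for general scales.

**Theorem 2.** *Let $(p_k)$ be any scale and let $a_k\ge0$ be any integers. Suppose that a finite-valued sequence $x$ agrees with $\mu$ outside $\bigcup_k(a_k+p_k\mathbb N)$. Then $W_x(n)\ge2^{\beta n-1}$ for every $n$. In particular, $h(x)\ge\beta\log2$.*

The set $a_k+p_k\mathbb N$ omits $a_k$, so the Möbius–Toeplitz sequence satisfies the hypothesis.

The proof in [DK] relocates each word of $\mu^2$ to a place where it is not damaged too much, and then counts the possible kinds of damage. It uses the entropy of the squarefree subshift, a counting lemma for patterns of initials, two classes of zeros, and three ranges of periods. Section 3 needs none of these. It chooses one set of positions in advance and realizes every pattern of zeros on it.

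I keep two ideas from [DK]: creating zeros by the Chinese remainder theorem, which is standard for squarefree numbers, and comparing the numbers of prime factors of $p_k$ and of the resulting modulus. No result of [DK] is assumed.

### The exact value

Let $H_m\subset\mathbb N$ be the set of positions still unfilled after step $m$, and put
$$F_m=\{j\in H_m:\gcd(j,p_m)\text{ is squarefree}\},\qquad \gamma=\lim_m d(F_m).$$
The limit exists because the sets $F_m$ are $p_m$-periodic and decreasing.

**Theorem 3.** *For every scale with $p_1\ge3$, the Möbius–Toeplitz sequence has entropy exactly $\gamma\log3$. Moreover, $\gamma\ge\beta$ and $\gamma>0$.*

To my knowledge this is new. For $p_k=5^k$ the entropy is about $0.780$, whereas the earlier lower bound is about $0.248$. Theorem 3 is a complement and is not used to prove Theorems 1 and 2.

### Arithmetic input

Theorem 1 uses only $|\mu|\le1$. Theorem 2 uses only the Chinese remainder theorem and $\prod_q(1-q^{-2})=6/\pi^2$. The applications of Theorem 1, and Theorem 3, use Davenport's theorem [D]:
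$$\sum_{n\le N}\mu(n)z^n=o(N)\qquad\text{whenever }|z|=1. \tag{1}$$
In particular, $\mu$ has mean zero on every nonempty periodic set.

## 2. Proof of Theorem 1

Fix $x\in X$. By compactness, it suffices to show that every weak\* limit point $\sigma$ of the signed measures $\frac1N\sum_{n\le N}\mu(n)\delta_{T^nx}$ is zero. Along a further subsequence, $\frac1N\sum_{n\le N}\delta_{T^nx}$ converges to an invariant probability measure $\nu$. Since $|\mu|\le1$, we have $-\nu\le\sigma\le\nu$. Since $Y$ is Möbius disjoint, $\phi_*\sigma=0$. Every Borel set $A\subset X$ agrees, up to a $\nu$-null set, with $\phi^{-1}B$ for some Borel set $B\subset Y$. Hence $\sigma(A)=\phi_*\sigma(B)=0$. ∎

**Applications** ([DK, Corollary 4.2]). A minimal equicontinuous system is a rotation $g\mapsto g+\alpha$ of a compact abelian group $G$. It is Möbius disjoint by (1), because the characters span a dense subspace of $C(G)$. Hence all its isomorphic extensions are Möbius disjoint, including the irregular Toeplitz models in [DK].

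Next let $f$ map $G$ to a compact metric space $C$ and be continuous at Haar-almost every point. Let $\Gamma$ be the closure of its graph. Rotation times shift acts on the compact set
$$\widetilde X=\{(g,\xi)\in G\times C^{\mathbb Z}:(g+n\alpha,\xi_n)\in\Gamma\text{ for all }n\}.$$
Almost every fibre over $G$ is a single point, and every invariant measure projects to Haar measure. So Theorem 1 applies to $\widetilde X$. The regular semicocycle extension defined by $f$ is a subsystem of the projection of $\widetilde X$ to $C^{\mathbb Z}$, and is therefore Möbius disjoint. This covers regular Toeplitz systems and generalized Sturmian subshifts.

## 3. Proof of Theorem 2

We use the union bound in the following form (compare [DK, Lemma 8.1]). If $C_j\subset b_j+d_j\mathbb N$, with $b_j\ge0$ and $\sum_j1/d_j<\infty$, then
$$\bar d\Big(\bigcup_jC_j\Big)\le\sum_j\bar d(C_j). \tag{2}$$
Indeed, this holds for finite unions, and $\bigcup_{j>J}C_j$ has at most $N\sum_{j>J}1/d_j$ elements in $[1,N]$.

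We may assume $\beta n>1$. Choose $K>n$ so large that
$$n\Big(\frac{4^n}{2^K}+\frac1K\Big)<\frac1{n2^n}. \tag{3}$$

**Pigeonhole.** The set
$$B=\bigcup_{k\le K}(a_k+p_k\mathbb Z)\ \cup\ \bigcup_{q\le K}q^2\mathbb Z$$
has period $L=p_K(K!)^2$ and density at most $1-\beta$. So the set $S(t)=\{i\in[1,n]:t+i\notin B\}$ has average size at least $\beta n$. Its size never exceeds $n$, so it is at least $\beta n-1$ for a proportion at least $1/n$ of all $t$. Hence there is a set $S\subset[1,n]$ with $|S|\ge\beta n-1$ such that the $L$-periodic set $E=\{t\in\mathbb N:S(t)=S\}$ has density at least $1/(n2^n)$.

**Union bound.** Let $Z\subset S$ be arbitrary. Choose distinct primes $q_i>L$ for $i\in Z$, and put $Q=\prod_{i\in Z}q_i^2$. The conditions $q_i^2\mid t+i$ for $i\in Z$ define a residue class $P$ modulo $Q$. Since $\gcd(Q,L)=1$, the relative density of $E$ in $P$ is at least $1/(n2^n)$.

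For each $i\in S$, discard from $P$ the following values of $t$.

* For each $k>K$, discard those with $t+i\in a_k+p_k\mathbb N$. Their relative density is at most $\gcd(p_k,Q)/p_k\le2^{2n-k}$, because $p_k$ has at least $k$ prime factors and $Q$ has at most $2n$.
* For each prime $q>K$ not dividing $Q$, discard those with $q^2\mid t+i$. Their relative density is $q^{-2}$.

By (2), the discarded set has relative upper density at most the left side of (3). So some $t\in E\cap P$ survives.

For this $t$ and every $i\in S$, we have $x(t+i)=\mu(t+i)$, and the only prime squares that can divide $t+i$ are the $q_j^2$ with $j\in Z$. Since $q_j>n$, we have $q_j^2\mid t+i$ exactly when $i=j$. Therefore
$$\{i\in S:x(t+i)=0\}=Z.$$
Distinct sets $Z$ give distinct words, so $W_x(n)\ge2^{|S|}\ge2^{\beta n-1}$. ∎

## 4. Complement: proof of Theorem 3

Now let $x$ be the Möbius–Toeplitz sequence. Since $p_1\ge3$, we have $\rho\le2/3$. By induction, $H_m$ is $p_m$-periodic with density $1-\sum_{k\le m}1/p_k>1/3$. So $H_m$ has at least two elements in $[1,p_m]$. Step $m+1$ fills only one of them, and therefore
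$$a_{m+1}<a_{m+2}\le p_m. \tag{4}$$

### Positivity of $\gamma$

Every squarefree element of $H_m$ lies in $F_m$, so $\gamma\ge\beta$. If $p_1\ge4$, then $\rho\le1/2$ and $\beta>0$. If $p_1=3$, the class $4\bmod12$ is filled at step 1 and also contains no squarefree numbers, so it was subtracted twice. Thus $\gamma\ge6/\pi^2-2/3+1/12>0$.

### The upper bound

A position $j\in H_m\setminus F_m$ is filled at some step $l>m$. Then $a_l\equiv j\pmod{p_m}$, so $a_l$ is not squarefree and $x(j)=0$. It follows that $x$ is $p_m$-periodic off $F_m$. Hence $W_x(N)\le p_m3^{Nd(F_m)}$ whenever $p_m\mid N$, which gives $h(x)\le\gamma\log3$.

### The lower bound

Fix $n=p_k$. Choose $m_0\ge k$ such that, for each prime $q\le n$, the number $\gcd(p_m,q^2)$ is constant for $m\ge m_0$. Let $\mathcal Q$ be the set of primes whose square divides some term of the scale.

The unfilled positions of a window $r+[1,n]$ with $n\mid r$ are filled one at a time, from left to right. This will let us choose their letters one at a time, without any information on correlations of $\mu$.

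**Lemma 4.** *Let $l>m\ge k$, let $r\ge0$ be a multiple of $n$, and let $1\le s<i\le n$. If $r+s=a_l$ and $r+i\in H_m$, then $r+i\in H_l$.*

*Proof.* Otherwise $r+i\equiv a_j\pmod{p_j}$ for some $j$ with $m<j\le l$. Then $a_j\equiv i\pmod n$, so $a_j\ge i$. The positive integer $a_j-(i-s)$ is congruent modulo $p_j$ to $r+s\in H_{j-1}$. It therefore lies in $H_{j-1}$, contradicting $a_j=\min H_{j-1}$. ∎

**Lemma 5.** *Let $m\ge m_0$, $t\ge0$ and $s\in S\subset[1,n]$, with $t+S\subset F_m$. For each $v\in\{-1,0,1\}$ there is a positive integer $r\equiv t\pmod{p_m}$ such that*

* *$r+s$ is an initial and $\mu(r+s)=v$;*
* *$q^2\nmid r+i$ for all $q\in\mathcal Q$ and $i\in S\setminus\{s\}$.*

*Proof.* **Local conditions.** Put $S_q=S$ for $q\in\mathcal Q$, and $S_q=\{s\}$ otherwise. In the $q$-adic integers $\mathbb Z_q$, let
$$A_q=\{z\in t+p_m\mathbb Z_q:q^2\nmid z+i\text{ for all }i\in S_q\}.$$
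There are two cases.

(a) If $q^2\mid p_m$, then $A_q=t+p_m\mathbb Z_q$, because $t+S\subset F_m$.

(b) If $q^2\nmid p_m$, then $q>n$ or $S_q=\{s\}$, by the choice of $m_0$. So each class modulo $q$ in $t+p_m\mathbb Z_q$ loses at most one class modulo $q^2$.

Every $A_q$ thus has positive Haar measure, and this measure is at least $1-n/q^2$ when $q\nmid p_m$. Hence $A=\prod_qA_q$ has positive measure in $\widehat{\mathbb Z}=\prod_q\mathbb Z_q$.

**Avoiding the progressions.** Choose $z$ uniformly in $A$, so that its coordinates are independent. Let $D_l$ be the event $z+s\equiv a_l\pmod{p_l}$. It is empty for $l\le m$, since $t+s\in H_m$.

For $l>m$, a residue modulo $p_l$ prescribes at least $l-m$ digits of the coordinates of $z$, beyond those fixed modulo $p_m$. Each prime $q$ involved divides $p_l/p_m$. By the choice of $m_0$, it satisfies $q^2\mid p_m$ or $q>n\ge3$. Given the lower digits, a prescribed digit has probability $1/q$ in case (a), and at most $1/(q-1)$ in case (b). For the primes involved, both bounds are at most $1/2$. Thus
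$$\Pr(D_l)\le2^{m-l}.$$
By (4), $a_{m+1}\not\equiv a_{m+2}\pmod{p_m}$, so at least one of $D_{m+1}$ and $D_{m+2}$ is empty. Hence $\sum_l\Pr(D_l)\le3/4$.

If $v=0$, we modify $A$: choose a prime $q_0>p_{m+5}$ and replace $A_{q_0}$ by $-s+q_0^2\mathbb Z_{q_0}$. Since $q_0>n$, we have $q_0\nmid z+i$ for $i\in S\setminus\{s\}$. The probabilities of $D_l$ for $l\le m+5$ do not change. For larger $l$ we have $\Pr(D_l)\le4\cdot2^{m-l}$, since only two digits have been fixed. So for every $v$,
$$\sum_l\Pr(D_l)\le\tfrac34+\tfrac18=\tfrac78.$$

**Passing to integers.** Let $c>0$ be one eighth of the Haar measure of $A$. Choose $K>p_m$, with $K>q_0$ if $v=0$, such that $2^{-K}+n/K<c/2$. The set
$$E=\{r\in\mathbb N:\ r\in A_q\text{ for all }q\le K,\quad r+s\not\equiv a_l\ (\mathrm{mod}\ p_l)\text{ for all }l\le K\}$$
is periodic. Its density is the Haar measure of the subset of $\widehat{\mathbb Z}$ defined by the same conditions, so it is at least $c$.

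Discard $r\in E$ if $r+s\in a_l+p_l\mathbb N$ for some $l>K$, or if $q^2\mid r+i$ for some $q>K$ and $i\in S$. By (2), the discarded set has upper density less than $c/2$. So the survivors have lower relative density greater than $1/2$ in $E$. Each survivor satisfies all the conclusions except possibly $\mu(r+s)=v$.

If $v=0$, that condition holds too, because $q_0^2\mid r+s$. If $v=\pm1$, then $r+s$ is squarefree for every survivor. By (1), $\mu(r+s)$ has mean zero on $E$, so it cannot equal $-v$ on all survivors. ∎

**Claim.** *Let $m\ge m_0$, let $t\ge0$ be a multiple of $n$, and let $S\subset[1,n]$ satisfy $t+S\subset F_m$. For every $w\in\{-1,0,1\}^S$ there is $u\ge0$ with $u\equiv t\pmod{p_m}$ and $x(u+i)=w_i$ for all $i\in S$.*

We use induction on $|S|$, the empty case being trivial. Put $s=\min S$ and $S'=S\setminus\{s\}$. Lemma 5 gives $r\equiv t\pmod{p_m}$ with $r+s=a_l$ and $\mu(a_l)=w_s$. Here $l>m$, since $r+s\in H_m$. Lemma 4 and the last conclusion of Lemma 5 show that $r+S'\subset F_l$.

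By induction, some $u\equiv r\pmod{p_l}$ has the required letters on $S'$. Since $u+s\equiv a_l\pmod{p_l}$, also $x(u+s)=w_s$. This proves the claim.

By averaging, some window $t+[1,n]$ with $n\mid t$ contains at least $\gamma n$ elements of $F_{m_0}$. The claim gives $W_x(n)\ge3^{\gamma n}$. Letting $n=p_k\to\infty$ yields $h(x)\ge\gamma\log3$. ∎

**Example.** For $p_k=5^k$,
$$\gamma=1-\frac14-\frac1{25}+\sum_{k:\,25\mid a_k}5^{-k}.$$
The first initial divisible by $25$ is $a_{21}=25$. Hence $0<\gamma-0.71<5^{-20}$.
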